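# Consensus times on random digraphs beyond bounded degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the voter model and its dual coalescing random walks on the directed configuration model with $n$ vertices and $m$ edges. For bounded degrees, the mean consensus time is known to be asymptotic to an explicit function of the degrees. Avena, Capannoli, Garlaschelli and Hazra predicted that the same formula holds for Pareto degrees with any tail exponent $\alpha>0$. We prove convergence to Kingman's coalescent, on an explicit time scale, whenever the out-degrees are at least two and the in-degree sequence has Euclidean norm $o(m/\log n)$. This order is optimal. In general the time scale is random and depends on the out-neighbourhoods of the largest vertices. We deduce that the prediction is true if and only if $\alpha\ge2$, and we find the limit law that replaces it for $1\le\alpha<2$.

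## 1 Introduction

In the voter model, every vertex of a graph repeatedly copies the opinion of a random neighbour. Traced backwards, the opinions follow coalescing random walks, so the time to consensus is governed by a genealogy. This genealogy is close to Kingman's coalescent [9] on tori of dimension at least two [7], on random regular graphs [6], and under the mean-field conditions of Oliveira [12]. For a given family of graphs, the main difficulty is to find the time scale.

For undirected networks with power-law degrees, the order of the consensus time was predicted in [13]; see [8] for recent rigorous bounds. On directed graphs the stationary law of the walk is not explicit. For the directed configuration model it was studied in [4], and in [5] under a moment assumption of order larger than two on the in-degrees. For bounded degrees, Avena, Capannoli, Hazra and Quattropani [3] proved that

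$$
\mathbf E[\tau_{\rm cons}]\sim \mathrm{Ent}(u)\,\vartheta_n\,n,\qquad \mathrm{Ent}(u)=-u\log u-(1-u)\log(1-u). \tag{1.1}
$$

Here $u$ is the initial density of one opinion, and $\vartheta_n$ is an explicit function of the degrees, recalled in (3.1). Avena, Capannoli, Garlaschelli and Hazra [2] predicted, with numerical support, that (1.1) holds for Pareto degrees with every tail exponent $\alpha>0$. Their simulations also indicate a Kingman limit for all $\alpha>1$.

We settle both predictions. Our main theorem covers all degree sequences with the following two properties.

1. **Branching.** Every out-degree is at least two.
2. **No dominant vertex.** The in-degree sequence has Euclidean norm $o(m/\log n)$.

There is no moment assumption on either sequence. The theorem also covers some sequences of norm $\Theta(m/\log n)$, including the Pareto case $\alpha=1$, but it does not hold for all of them.

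The coalescence rate is a sum over vertices. Each term involves the in-degree of the vertex and a functional of its out-neighbourhood. If no term is dominant, these functionals average out and (1.1) follows. This happens for $\alpha\ge2$. For $1\le\alpha<2$ they do not average out, and no function of the degree sequence is asymptotic to the mean consensus time. For $\alpha<1$ we show that (1.1) is wrong by an unbounded factor, but we do not determine the exact order.

We generate the graph along the walks and approximate the stationary law by a short walk from the in-degree distribution. Both techniques come from [4]. Counting clusters of meetings by their last element is an instance of Poisson clumping [1]. The passage from pairs of walks to the whole system follows the general scheme of [7, 12], although we prove the required estimates directly.

Section 2 states and proves the general theorem. Section 3 gives a criterion for (1.1) and shows that the assumption on the in-degrees is sharp. Section 4 treats Pareto degrees.

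## 2 The genealogy of the voter model

### 2.1 Convergence to Kingman's coalescent

Give each vertex $x\in[n]$ a set of $d_x^+\ge2$ *tails* and a set of $d_x^-\ge0$ *heads*, with $\sum_xd_x^+=\sum_xd_x^-=m$. The random multigraph $G$ is obtained by matching tails to heads uniformly. Let $P(x,y)$ be the number of edges from $x$ to $y$ divided by $d_x^+$, and let $P_t=e^{t(P-I)}$. We write $\mathbf P,\mathbf E$ for probability and expectation given $G$, and $\mathbb P,\mathbb E$ when $G$ is averaged as well.

In the voter model, each vertex copies at rate one the opinion at the end of a uniform outgoing edge. The initial opinions are independent Bernoulli variables with parameter $u\in(0,1)$, and $\tau_{\rm cons}$ is the first time at which all opinions agree.

In the dual system, each vertex has a rate-one clock. When it rings, all particles at the vertex move together along a uniform outgoing edge. Start with one particle per vertex. Let $N_t$ be the number of clusters and $\tau_{\rm coal}=\inf\{t:N_t=1\}$. Duality [11] gives

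$$
\mathbf P(\tau_{\rm cons}\le t)=\mathbf E\big[u^{N_t}+(1-u)^{N_t}\big]. \tag{2.1}
$$

Let $\tau_{\rm meet}$ be the meeting time of two independent stationary walks in continuous time.

Set

$$
p_x=\frac{d_x^-}{m},\qquad c=c_n=\sum_xp_x^2,\qquad w_x=\frac{d_x^-(d_x^--1)}{m^2},\qquad H=\{x:p_x\ge c^{10}\}.
$$

Since $c\ge1/n\ge2/m$, we have $c/2\le\sum_xw_x\le c$. The operator $(S\varphi)(x)=(P\varphi)(x)/d_x^+$ has supremum norm at most $1/2$. With $a_k=4^{-k}\binom{2k}{k}$, define

$$
Q=(I-S)^{-1/2}\mathbf 1=\sum_{k\ge0}a_kS^k\mathbf 1,\qquad \lambda=\lambda(G)=2\sum_xw_xQ(x). \tag{2.2}
$$

Then $1\le Q\le\sqrt2$ and $c\le\lambda\le3c$. Our assumption is

$$
c\log^2n=O(1)\qquad\text{and}\qquad \frac{p(H)}{c\log n}\to\infty. \tag{2.3}
$$

Note that $p(H)^2\ge\sum_{x\in H}p_x^2\ge c-c^{10}$. Hence (2.3) holds whenever $c\log^2n\to0$, which is the second property in the introduction.

Let $B_t$ be the number of blocks of Kingman's coalescent started from infinitely many blocks, where each pair merges at rate one.

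**Theorem 2.1.** *Assume (2.3). There are sets $\mathcal G_n$ of graphs with $\mathbb P(G\in\mathcal G_n)\to1$, on which the walk has a unique stationary law $\pi$, such that the following holds along every sequence of graphs in $\mathcal G_n$.*

*i) Fix $k$ and start $k$ coalescing walks from independent samples of $\pi$. Their partition process, observed at times $t/\lambda$, converges in the Skorohod topology to Kingman's coalescent on $[k]$.*

*ii) For every $t>0$, $N_{t/\lambda}$ converges in law to $B_t$. Moreover, $\lambda\mathbf E[\tau_{\rm meet}]\to1$ and $\lambda\mathbf E[\tau_{\rm coal}]\to2$.*

*iii) For every $t>0$, $\mathbf P(\lambda\tau_{\rm cons}\le t)\to E[u^{B_t}+(1-u)^{B_t}]$. Moreover, $\lambda\mathbf E[\tau_{\rm cons}]\to2\,\mathrm{Ent}(u)$.*

For the rest of the section we assume (2.3), take $n$ large, and put

$$
\ell=\lceil c^{-0.01}\rceil,\qquad b=c^{0.97},\qquad T=c^{-0.6},\qquad L=c^{-0.8}.
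$$

The positive constants $C,\delta$ may change from line to line. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the Euclidean structure of $\mathbb R^n$, and "w.h.p." means with $\mathbb P$-probability tending to one. Until Section 2.5, walks are in discrete time unless stated otherwise. We write $\nu_i=pP^i$.

### 2.2 Exploring the graph along the walks

Under $\mathbb P$, the matching can be revealed as the walks need it. A step that uses a tail for the first time is a *draw*: the tail is matched to a uniform unmatched head. A start with law $p$ also counts as a draw. It selects one of the $m$ heads uniformly, without matching it. While at most $m/2$ heads are matched, a draw lands on $x$ with conditional probability at most $2p_x$. This applies to every exploration of at most $1/c$ steps.

A draw is *tied* if another draw lands on the same vertex. It is a *collision* if it lands on a previously visited vertex. A *fork* is a vertex with at least two matched tails. We will use two elementary facts.

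**(F1)** Suppose that $k$ walks from a common vertex have made $j$ collisions. Then there are at most $j+k$ forks. Indeed, if the explored graph has $v$ vertices, it has $v-1+j$ edges, and at most $k$ of its vertices have no matched tail. Also, a step from a vertex that is not a fork is a draw with probability at least $1/2$.

**(F2)** Consider a family of walks started from $p$. Before its first tied draw, a walk makes only draws, and the vertices it visits are visited at no other time by any of the walks. This follows by induction along the walk, since an untied starting vertex has no matched head. Thus a walk that intersects another one has a tied draw. Moreover, if each walk has exactly one tied draw, then a vertex receiving several draws is visited only at those draws.

**Lemma 2.2.** *In an exploration of at most $1/c$ steps, starts included, fix $W\le c^{-1/2}$ of the steps and count ties among these only. Fix $j\ge2$ and a vertex $x$. Let $E$ be the event that at least $j$ of these steps are draws that are tied or land on $x$. Then*

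$$\mathbb P(E)\le C_j(W\sqrt c)^j.$$

*For any given step of the exploration, the probability that $E$ holds and that this step is a draw landing on $x$ is at most $C_jp_x(W\sqrt c)^{j-1}$.*

*Proof.* On $E$ we can select $j$ or $j+1$ draws, consisting of draws on $x$ and of groups of at least two draws on a common vertex other than $x$. Once the steps are specified, a draw on $x$ costs a factor $2p_x\le2\sqrt c$. A group of size $i$ costs $\sum_y(2p_y)^i\le(2\sqrt c)^i$. Summing over the selections gives the first bound. For the second, keep the factor $2p_x$ of the given step, which may be one of the selected draws. ∎

**Lemma 2.3.** *There is an event $\mathcal A_0$ of probability $1-O(\ell^3c)$ on which the following holds.*

*i) From any $x$, the walk returns to $x$ within $\ell$ steps with probability at most $2/3$.*

*ii) From any $x\notin H$, the walk returns to $x$ within $1/(2c)$ steps and before visiting $H$ with probability at most $2/3$.*

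*Proof.* Let $R(x)$ be either return probability. Run two walks from $x$, each stopped at its first return. They return along the same sequence of edges with probability at most $R(x)/2$. So if $R(x)>2/3$, they return along different sequences with probability at least $1/9$.

On that event, the last step of the first walk is a draw on $x$. If the second walk makes a draw, its last draw is a collision. If it makes none, the first path is not a simple cycle. In either case there is a second draw on $x$, or there are two draws on some $y\ne x$. With $W$ steps in total, this has $\mathbb P$-probability at most

$$CW^2p_x^2+CW^3p_x\sum_yp_y^2.$$

In case i), the sum over $x$ is $O(\ell^3c)$. In case ii), both $x$ and $y$ lie outside $H$, so the sum is $O(c^{-3}c^{10})$. Markov's inequality completes the proof. ∎

Let $\tau_H$ be the number of steps needed to reach $H$.

**Lemma 2.4.** *There are a constant $C$ and a sequence $s_n$, with $48\log n\le s_n=o(1/c)$, such that w.h.p.*

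$$
\max_x\mathbf P_x(\tau_H>Cc^{-1/2})\le\tfrac12,\qquad \max_x\mathbf P_x(\tau_H>s_n)\le n^{-2}.
$$

*Proof.* Run $K$ walks of $s$ steps from $x\notin H$, one after another, where $s\le1/(2c)$ and $Ks\le\min(c^{-2},m/2)$. Put $j=\lceil\log n/\log(1/c)\rceil=o(\log n)$. Stop when $H$ is reached or at the $j$th collision. The second cause of stopping has probability at most

$$(2Ks(Ks+1)c^{10})^j\le c^{5j}\le n^{-5}.$$

By (F1), at most $F=K+j$ forks are created. Let $V_{i,r}$ count the steps of walk $i$ from the $r$th fork after its creation, and let $V_i=\sum_rV_{i,r}$. Given $G\in\mathcal A_0$ and the earlier walks, $V_{i,r}$ is dominated by a geometric variable $\xi$ of mean $3$. By convexity, the conditional mean of $e^{V_i/(4F)}$ is at most $Ee^{\xi/4}\le3$. Therefore

$$\mathbb P\Big(\sum_iV_i\ge Ks/2,\ \mathcal A_0\Big)\le3^Ke^{-Ks/(8F)}.$$

Given the exploration so far, each of the other steps enters $H$ with probability at least $p(H)/2$. It follows that

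$$
\mathbb E\big[\mathbf P_x(\tau_H>s)^K;\mathcal A_0\big]\le n^{-5}+3^Ke^{-Ks/(8F)}+e^{-Ksp(H)/4}.
$$

First take $K=\lceil\log n\rceil$ and $s=\lceil Cc^{-1/2}\rceil$ with $C$ large. Next take $K=1$ and

$$s=s_n=\lceil48(j+1)\log n+20\log n/p(H)\rceil,$$

which is $o(1/c)$ by (2.3). In both cases the right side is at most $3n^{-5}$. Apply Markov's inequality and a union bound over $x$. ∎

Call a vertex $x$ *bad* if $\|P^\ell(x,\cdot)\|^2>b$. Conditioning at step $i-\ell$ shows that, for every $x$ and $i\ge\ell$,

$$
\big\|\mathbf P_x(X_i=\cdot\,,\ \text{no bad vertex is visited})\big\|\le\sqrt b. \tag{2.4}
$$

In continuous time, the same bound holds at times $t\ge2\ell$ with $\sqrt{2b}$ on the right.

**Lemma 2.5.** *There is an event $\mathcal A_1$ of probability $1-O(\ell^3c)$ on which the following holds.*

*i) A walk started from $p$, or from any vertex of $H$, visits a bad vertex within $2T$ steps with probability at most $c^{10}$.*

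*ii) $\|\nu_i\|^2\le2b$ for all $i\le2T$.*

*Proof.* Fix $K=3000$ and run $2K$ walks of $\ell$ steps from $x$, one after another, grouped in pairs. Let $E_x$ be the event that at least $2K$ of their draws are tied or land on $x$.

While there are fewer than $2K$ collisions, there are at most $4K$ forks. On $\mathcal A_0$, the expected number of visits to them in $48K$ steps is at most $12K$. Hence a draw occurs within $48K$ steps with probability at least $3/8$. So, outside $E_x$ and an event of $\mathbf P$-probability $Ce^{-\delta\ell}$, no walk makes $\lfloor\ell/2\rfloor$ consecutive steps without a draw.

Suppose that there is no such stretch and that the two walks of each pair end together. We claim that $E_x$ holds. Otherwise some walk has no draw that is tied or lands on $x$. From its first draw onwards it makes only draws, onto vertices other than $x$ that have a single matched head. Its partner must traverse all these edges to reach the same endpoint, which gives a forbidden stretch. Thus, on $\mathcal A_0$,

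$$\|P^\ell(x,\cdot)\|^{2K}\le\mathbf P(E_x)+Ce^{-\delta\ell}.$$

In particular, $\mathbf P(E_x)\ge b^K/2$ if $x$ is bad. Lemma 2.2 gives

$$\mathbb P(x\text{ is bad},\ \mathcal A_0)\le C(\ell^2c/b)^K=O(c^{30}).$$

Since $|H|\le c^{-10}$, we may assume that $H$ contains no bad vertex.

Now add a walk of $2T$ steps started from $z\in H$ or from $p$. If it visits $x$, where $x\ne z$ in the first case, then some draw of the whole exploration lands on $x$. By the second bound of Lemma 2.2,

$$
\sum_x\mathbb E\big[\mathbf P(\text{the walk visits }x);\ x\text{ is bad},\ \mathcal A_0\big]\le Cb^{-K}T(\ell\sqrt c)^{2K-1}=O(c^{28}),
$$

with $x=z$ omitted. Markov's inequality and a union bound over $z$ prove i).

For $i\ge\ell$, part ii) follows from i) and (2.4). For $i\le3\ell$ and any fixed $k$, (F2) and Lemma 2.2 give

$$
\mathbb E\|\nu_i\|^{2k}\le C_k(\ell^2c)^k. \tag{2.5}
$$

Taking $k=K$ proves ii) for $i<\ell$. ∎

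### 2.3 Mixing

**Proposition 2.6.** *W.h.p. the stationary law $\pi$ is unique and $\max_x\|P_T(x,\cdot)-\pi\|_{\rm TV}\le c^{10}$.*

*Proof.* Put $M=\lceil\ell c^{-1/2}\rceil$, $t_0=\ell^3$ and $q=1/(8M(\ell+1)^2)$. Call $x,y$ *linked* if

$$\sum_vP_{t_0}(x,v)\wedge P_{t_0}(y,v)\ge q.$$

Let $\theta_k$ be the Poisson weights of mean $t_0$. For $s,t\le\ell$, let $\mu=P^s(x,\cdot)\wedge P^t(y,\cdot)$. Both continuous-time laws dominate $\sum_k(\theta_{k+s}\wedge\theta_{k+t})\mu P^k$. Since $\ell=o(\sqrt{t_0})$, these coefficients sum to $1-o(1)$. Thus $\mu$ has mass at most $2q$ when $x,y$ are not linked.

We claim that w.h.p., for independent walks from any $z,z'\in H$ and all $i,j\le T$,

$$
\mathbf P(X_i,Y_j\text{ are not linked})\le3c^{10}. \tag{2.6}
$$

Run $X$ and $Y$, followed by $M$ red walks from $X_i$ and $M$ blue walks from $Y_j$, each of $\ell$ steps. Let $\mathcal D$ be the event that no vertex is visited by both colours, and that each colour visits at least $M/2$ vertices not visited by $X$ or $Y$.

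Condition on $G,X,Y$, and suppose that $X_i,Y_j$ are neither bad nor linked. The colours intersect with probability at most $2qM(\ell+1)^2=1/4$. By Cauchy–Schwarz, a coloured walk ends on $X$, on $Y$, or at an earlier endpoint of its colour with probability at most $\sqrt{(2T+2+M)b}=o(1)$. So $\mathcal D$ has conditional probability at least $1/2$.

We now bound $\mathbb P(\mathcal D)$. Let the draws take the heads in a uniformly random order. There are at most $W=c^{-2/3}\le m^{2/3}$ draws. Let $d'_x$ be the number of heads of $x$ that remain at any stage. The probability that some vertex with $d_x^->c^{-1/4}$ loses half of its heads is at most

$$m(4W/m)^{c^{-1/4}/2}\le e^{-\ell}.$$

Draws on the other vertices reduce $\sum_xd'_x(d'_x-1)$ by at most $2Wc^{-1/4}=o(m^2c)$. Outside the exceptional event, this sum therefore stays above $m^2c/20$.

Explore the colours in rounds of $r=\lceil c^{-1/2}\rceil$ red draws followed by $r$ blue draws. On $\mathcal D$ there are at least $\ell/3$ complete rounds. Consider the next $2r$ heads at the start of a round. The number of pairs on a common vertex, with one head in each half, has conditional mean at least $1/20$. Its second moment is at most

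$$C(r^2c+r^3c^{3/2}+r^4c^2)\le C.$$

So each round produces an intersection with probability at least $\delta$, and $\mathbb P(\mathcal D)\le Ce^{-\delta\ell}$. Markov's inequality, a union bound over $z,z',i,j$, and Lemma 2.5 prove (2.6).

By Lemma 2.4, there is $s_0=O(c^{-1/2})$ such that a continuous-time walk from any vertex reaches $H$ by time $s_0$ with probability at least $0.99$. Set $T_1=s_0+t_0\lfloor1/q\rfloor=O(c^{-0.56})$. By (2.6), two independent walks from arbitrary vertices are unlinked at any given time in $[s_0,T_1]$ with probability at most $0.02+o(1)$.

Run two walks independently until $s_0$, and then couple them in rounds of length $t_0$. If they are linked, choose a common part of their transition laws with mass exactly $q$. With probability $q$, move both according to this part and declare them coupled. Otherwise use the two residual laws independently. Unlinked pairs move independently.

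After $k\le1/q$ rounds, the law of the pair on the event of no coupling is at most $(1-q)^{-k}\le3$ times the law of independent walks. Its mass $v_k$ therefore satisfies

$$v_{k+1}\le v_k-q(v_k-1/10).$$

Hence $\max_{x,y}\|P_{T_1}(x,\cdot)-P_{T_1}(y,\cdot)\|_{\rm TV}\le1/2$. This quantity is submultiplicative in time, and $T/T_1\ge\delta c^{-0.04}$. ∎

### 2.4 The meeting rate

We first approximate $\pi$ in Euclidean norm by the law of a short walk.

**Lemma 2.7.** *For $r\in\{2\ell,2\ell+1\}$, we have $\|\pi-\nu_r\|^2=o_{\mathbb P}(c)$.*

*Proof.* We show that, uniformly in $s\in[T/2,2T]$,

$$
\begin{aligned}
\mathbb E[\langle\nu_s,\nu_s\rangle;\mathcal A_1]&\le\mathbb E[\langle\nu_r,\nu_s\rangle;\mathcal A_1]+O(c^{1.1}),\\
\mathbb E[\langle\nu_r,\nu_r\rangle;\mathcal A_1]&\le\mathbb E[\langle\nu_s,\nu_r\rangle;\mathcal A_1]+O(c^{1.1}).
\end{aligned} \tag{2.7}
$$

Adding these gives $\mathbb E[\|\nu_s-\nu_r\|^2;\mathcal A_1]=O(c^{1.1})$. By Proposition 2.6, $\pi$ is w.h.p. within $O(c^{10})$ of a deterministic mixture of these $\nu_s$. The lemma then follows by convexity.

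Let $X,Y$ start from $p$. The walk $Y$ makes $t$ steps. The walk $X$ makes $s-r-1$ steps and then selects a tail $e$. A third walk $Z$ makes $r$ steps from the vertex of a head $h$. In the *real* experiment, $h$ is the head matched to $e$. In the *restarted* experiment, $h$ is an independent uniform head. Given $G$, the event $\mathcal M=\{Z_r=Y_t\}$ has probability $\langle\nu_s,\nu_t\rangle$ in the first experiment and $\langle\nu_r,\nu_t\rangle$ in the second.

A history is the list of the tails and heads used. Call it *clean* if no other step crosses $e$ or $h$. If a clean history reveals $k$ other edges, its real probability equals its restarted probability multiplied by

$$
\frac{m}{m-k}\in[1,1+O(Tc)]. \tag{2.8}
$$

Also, (2.5) and Hölder's inequality give

$$
\mathbb E[\|\nu_r\|;\mathcal A_1^{\mathsf c}]\le C\ell\sqrt c\,(\ell^3c)^{3/4}=O(c^{1.2}). \tag{2.9}
$$

This allows us to insert or remove $\mathcal A_1$ in the mean of any scalar product of $\nu_r$ with a probability vector. It remains to show that $\mathcal M\cap\mathcal A_1\cap\{\text{not clean}\}$ has probability $O(c^{1.1})$, in the real experiment with $t=s$ and in the restarted experiment with $t=r$. We discard visits to bad vertices, at cost $O(c^{10})$, and use (2.4) and Lemma 2.5 ii) throughout.

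Suppose first, in either experiment, that $X$ has already used $e$. Then one of its last $\ell$ steps was a collision, or its current vertex had been visited at least $\ell$ steps earlier. Since $p(A)\le\sqrt{|A|c}$ for every set $A$, this has probability

$$O(\ell\sqrt{Tc}+\sqrt{Tb})=O(c^{0.18}).$$

Conditionally, $\mathcal M$ has probability $O(b)$. The contribution is $O(c^{1.15})$.

The other cases in the real experiment are as follows.

- The walk $Y$ visits the vertex of $e$ by step $t-\ell$. This has probability $O(Tb)$, after which $\mathcal M$ has probability at most $b$.
- The walk $Y$ visits that vertex later. This has probability $O(\ell b)$, and $Z$ ends at $Y_t$ with conditional probability at most $\sqrt b$.
- The walk $Z$ uses $e$, and $X$ had not used it before. Apply (2.8) to the history of $X,Z$ up to this use. The probability is at most
$$2\,\mathbb P(\mathcal A_1^{\mathsf c})+2\sum_{j\le r}\mathbb E[\langle\nu_{s-r-1},\nu_j\rangle;\mathcal A_1]=O(\ell b).$$
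The walk $Y$ then ends at $Z_r$ with conditional probability at most $\sqrt{2b}$.

The other cases in the restarted experiment are as follows.

- One of $Y,Z$ visits the vertex of $e$. This has probability $O(\ell b)$, and the other walk supplies a factor $O(\sqrt b)$.
- The walk $X$ uses $h$. This has probability $O(T/m)=O(Tc)$, after which $\mathcal M$ has probability $O(b)$.
- One of $Y,Z$ crosses $h$. This has probability $O(\ell/m)$, and the other walk supplies a factor $O(\sqrt b)$.

These cases contribute $O(Tb^2+\ell b^{3/2})=O(c^{1.3})$, which proves (2.7). ∎

For $i\ge1$, let $J_i(x)$ be the probability, given $G$, that two independent walks from $p$ arrive at $x$ at step $i$ through different heads. Set $J_0(x)=w_x$, which is the same definition applied to the heads that select the starting vertices.

**Lemma 2.8.** $\langle J_{2\ell+1},Q\rangle=\lambda/2+o_{\mathbb P}(c)$.

*Proof.* Up to an error $2^{-\ell}$, we may replace $Q(x)$ by $Q_\ell(x)=\mathbf E_xg(U)$, where $U$ is a walk of $\ell$ steps and

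$$
g(U)=\sum_{k\le\ell}a_k\prod_{j<k}\frac1{d^+_{U_j}}\le\sqrt2. \tag{2.10}
$$

We show that, for $i,j\in\{0,2\ell+1\}$, the quantity $\mathbb E[\langle J_i,Q_\ell\rangle\langle J_j,Q_\ell\rangle]$ does not depend on $i,j$, up to an error $O(\ell^5c^{5/2})=o(c^2)$. Expanding the square of the difference then proves the lemma.

Run four walks from $p$, of lengths $i,i,j,j$, with last heads $h_1,\dots,h_4$. Let $\mathcal J$ be the event that $h_1,h_2$ are distinct heads of a vertex $v$ and that $h_3,h_4$ are distinct heads of a vertex $v'$. We allow $v=v'$. Then run walks $U,U'$ from $v,v'$. The quantity of interest is $\mathbb E[g(U)g(U');\mathcal J]$.

By Lemma 2.2, we may discard the event that five or more draws are tied. On the rest of $\mathcal J$, each of the four walks has exactly one tied draw, by (F2). Both $v$ and $v'$ receive several draws, so (F2) also shows that the tied draws are the last ones. Thus all steps of the four walks are draws, and no other draw of the exploration is tied.

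We also discard the event that two of $h_1,\dots,h_4$ coincide. It requires three specified draws on one vertex and an independent starting head equal to one of them. Its probability is $O(c^{3/2}/m)=O(c^{5/2})$.

On the remaining event, all drawn heads are distinct, and each has conditional probability $(1+O(\ell/m))/m$. Up to a factor $1+O(\ell^2c)$, we may therefore treat all draws as independent uniform heads. The $2i+2j$ heads preceding $h_1,\dots,h_4$ now enter only through the requirement that they be untied. Dropping this requirement changes the expectation by $O(\ell^5c^{5/2})$, by the bound for five tied draws. What remains is $O(c^2)$ and involves only $h_1,\dots,h_4,U,U'$. It does not depend on $i,j$. ∎

Start two independent continuous-time walks, one at $x$ and one with law $P(x,\cdot)$. Let $f_G(x)$ be the probability that they do not meet during $[0,3\ell]$. Below, squares of vectors are taken coordinatewise.

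**Proposition 2.9.** *W.h.p. $\|\pi\|^2\le3c$. Moreover, $2\langle\pi^2,f_G\rangle=\lambda+o_{\mathbb P}(c)$.*

*Proof.* Two walks arrive at a vertex either through different heads or along the same edge. Hence

$$\langle\nu_{i+1}^2,Q\rangle=\langle J_{i+1},Q\rangle+\langle\nu_i^2,SQ\rangle.$$

Take $i=2\ell$ and put $f=(I-S)Q=(I-S)^{1/2}\mathbf 1$. Lemmas 2.7 and 2.8 give

$$\langle\pi^2,f\rangle=\lambda/2+o_{\mathbb P}(c)+\|\pi\|\,o_{\mathbb P}(\sqrt c).$$

The nonconstant coefficients of $\sqrt{1-z}$ are negative, so $f\ge2^{-1/2}$. Since $\lambda/2\le\sqrt2\,c$, it follows that $\|\pi\|^2\le3c$ w.h.p. and that $2\langle\pi^2,f\rangle=\lambda+o_{\mathbb P}(c)$.

To compare $f$ with $f_G$, lift the two walks to the tree of directed paths from $x$. Their difference in depth is a simple random walk started at $1$. Let $\zeta$ be their common depth when it first vanishes. A first-step decomposition shows that $\phi(z)=Ez^\zeta$ satisfies $\phi=z/2+\phi^2/2$. Hence $\phi(z)=1-\sqrt{1-z}$.

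The lifted walks meet if and only if their first $\zeta$ edges agree. Their first $k$ edges agree with probability $S^k\mathbf 1(x)$, independently of $\zeta$. So they never meet with probability exactly $f(x)$. A first meeting after time $3\ell$ has probability $O(e^{-\delta\ell})$. Consequently

$$|f(x)-f_G(x)|\le\chi(x)+Ce^{-\delta\ell},$$

where $\chi(x)$ is the probability that two walks of $6\ell$ steps from $x$ do not trace a tree.

Run two walks of $2\ell$ steps from $p$, and if they end together, run these two further walks from their endpoint. If only two draws are tied, (F2) shows that the explored graph reachable from the endpoint is a tree. Lemma 2.2 therefore gives

$$\mathbb E\langle\nu_{2\ell}^2,\chi\rangle=O(\ell^3c^{3/2})=o(c).$$

Lemma 2.7 completes the proof. ∎

### 2.5 Proof of Theorem 2.1

Choose $\mathcal G_n$ so that the conclusions of Lemmas 2.4 and 2.5 and Proposition 2.6 hold, $\|\pi\|^2\le3c$, and $2\langle\pi^2,f_G\rangle/\lambda\to1$ uniformly. Fix a sequence of such graphs. All walks are now in continuous time.

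*Meetings in a window.* Consider independent stationary walks. The bad vertices have $\pi$-mass $O(c^{10})$, so a walk visits one before time $2L$ with probability $O(c^9)$.

For a pair $\sigma$ of walks, let $A_\sigma(i)$ be the event that they meet during $[i,i+1]$. After a meeting, neither moves before time $i+1$ with probability at least $e^{-2}$. Thus $\mathbf P(A_\sigma(i))=O(c)$. The same observation and the continuous-time form of (2.4) give

$$
\mathbf P(A_\sigma(i)\cap A_{\sigma'}(j))=O(cb)\qquad\text{if }|i-j|\ge2\ell+1. \tag{2.11}
$$

If $\sigma\ne\sigma'$, this probability is also $O(\ell c^{3/2})$ for all $i,j$. To see this, condition on all the walks except one that belongs to $\sigma'$ and not to $\sigma$. Outside an event of probability $O(e^{-\ell})$, its partner visits at most $\ell$ vertices during $[j,j+1]$. Each of them has stationary mass $O(\sqrt c)$. Summing over $i,j$, we obtain for $\sigma\ne\sigma'$

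$$
\mathbf P(\sigma\text{ and }\sigma'\text{ both meet during }[0,L])=O(c^{0.37}). \tag{2.12}
$$

For comparison, $\lambda L\asymp c^{0.2}$.

Let $\mathcal N$ count the times in $[0,L]$ at which the walks of $\sigma$ separate and then stay apart for a time $3\ell$. By stationarity,

$$\mathbf E\mathcal N=2L\langle\pi^2,f_G\rangle\sim\lambda L.$$

These times are at least $3\ell$ apart, so (2.11) gives $\mathbf E[\mathcal N(\mathcal N-1)]=O(c^{0.37})$. If the walks meet during $[0,L]$ and $\mathcal N=0$, they also meet during $[L,L+3\ell]$. This has probability $O(\ell c)$. Hence

$$
\mathbf P(\sigma\text{ meets during }[0,L])\sim\lambda L. \tag{2.13}
$$

*Finitely many walks.* Construct $k$ coalescing walks from independent ones by letting each cluster follow the walk with its least label. Divide time into periods, each made of a gap of length $T$ followed by a window of length $L$.

Given the past at the start of a period, the law of the independent walks at the start of its window is within $kc^{10}$ of $\pi^{\otimes k}$. By (2.12) and (2.13), each pair is the only one to meet in that window with conditional probability $(1+o(1))\lambda L$. Several pairs meet with conditional probability $o(\lambda L)$. Up to time $t/\lambda$, the probability of any meeting in a gap is $O(T/L)=o(1)$.

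After rescaling, the windows in which the different pairs meet therefore converge to independent Poisson processes of rate one. This proves i).

From arbitrary starting vertices, the same argument applies after the first period. In that case the number of clusters at time $t/\lambda$ is asymptotically stochastically dominated by $B_t$.

*Coming down from $n$ particles.* By Lemma 2.4 and a Poisson tail bound, all $n$ particles visit $H$ before time $2s_n=o(1/c)$ with probability $1-o(1)$. On this event, each cluster present at time $2s_n$ lies in $H$ or has left $H$ at some clock ring. Different clusters correspond to different vertices or rings. The expected number of these vertices and rings is $|H|(1+2s_n)$. So $N_{2s_n}\le c^{-12}$ with probability $1-o(1)$.

Fix $K\ge2$ and put $k_0=\lfloor c^{-1/20}\rfloor$. Suppose that a period begins with $k>K$ clusters, and assign independent walks to them as above. Form $\lfloor k/g\rfloor$ disjoint groups of size $g=k\wedge k_0$. By Bonferroni's inequality, a given group has a meeting in the window with probability at least

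$$\binom g2\lambda L(1-o(1))-Cg^4c^{0.37}-gc^{10}\ge g^2cL/5.$$

Each group with a meeting loses a label, either at that meeting or earlier. If $\Delta$ is the number of such groups, then $\mathbf E\Delta\ge kgcL/10$. Also $k-\Delta\ge K$ for large $n$. Thus the function

$$\Phi(k)=\sum_{K<j\le k}\frac1{j(j\wedge k_0)}$$

decreases by at least $cL/10$ in conditional mean during the period. Since $\Phi(c^{-12})\le1/K+o(1)$, the expected time to go from at most $c^{-12}$ clusters to at most $K$ is bounded by $(60/K+o(1))/\lambda$.

For any $\varepsilon>0$, at most $K$ clusters therefore remain at time $\varepsilon/\lambda$, except with probability $60/(K\varepsilon)+o(1)$. From then on, the result for finitely many walks bounds $N_{t/\lambda}$ asymptotically by $B_{t-\varepsilon}$. Let $K\to\infty$ and then $\varepsilon\to0$. The matching lower bound follows from i) as $k\to\infty$, since the full system contains every smaller one. Thus $N_{t/\lambda}\to B_t$ in law.

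*Expectations.* The clocks and edge choices in disjoint time intervals are independent. Hence

$$\mathbf P(\tau_{\rm coal}>jt)\le\mathbf P(\tau_{\rm coal}>t)^j,$$

and $\lambda\tau_{\rm coal}$ has uniformly exponential tails. It stochastically dominates both $\lambda\tau_{\rm meet}$ and $\lambda\tau_{\rm cons}$, so all three means converge to the means of their limits. This gives ii).

The limit law in iii) follows from (2.1). Since $B$ spends a mean time $2/(k(k-1))$ in state $k$, its mean is

$$\sum_{k\ge2}\frac{2\,(1-u^k-(1-u)^k)}{k(k-1)}=2\,\mathrm{Ent}(u).\qquad∎$$

## 3 A simpler criterion

Put

$$\rho=\frac1m\sum_x\frac{d_x^-}{d_x^+},\qquad \beta=\frac1m\sum_x(d_x^-)^2,\qquad \gamma=\frac1m\sum_x\frac{(d_x^-)^2}{d_x^+}.$$

The constant of [3] can be written as

$$
\vartheta_n=\frac{m/n}{\beta-1+(\gamma-\rho)\big((1-\rho)^{-1/2}-1\big)/\rho}. \tag{3.1}
$$

Equivalently,

$$\frac1{n\vartheta_n}=\sum_xw_x\bar Q(x),\qquad \bar Q(x)=1+\frac1{d_x^+}\sum_{k\ge1}a_k\rho^{k-1}\in[1,\sqrt2].$$

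Under (2.3), Theorem 2.1 gives

$$
R_n:=\frac{\mathbf E[\tau_{\rm cons}]}{\mathrm{Ent}(u)\,\vartheta_n\,n}=\frac{\sum_xw_x\bar Q(x)}{\sum_xw_xQ(x)}+o_{\mathbb P}(1). \tag{3.2}
$$

In this range, (1.1) is therefore always correct within a factor $\sqrt2$. It is exact when no vertex dominates the sum.

**Corollary 3.1.** *Assume (2.3) and $\max_xp_x^2=o(c)$. Then $R_n\to1$ in probability.*

*Proof.* Run walks of $\ell$ steps from distinct vertices $x,y$. Generate each draw by proposing independent uniform heads until an unmatched one appears. With probability $1-O(\ell^2\sqrt c)$, the first $2\ell$ proposals lie on distinct vertices outside $\{x,y\}$. On this event, the walks coincide after their starts with two independent sequences of samples from $p$.

For these sequences, the functional (2.10) has means $\bar Q(x)+o(1)$ and $\bar Q(y)+o(1)$. Hence, uniformly in $x\ne y$,

$$\mathbb E[(Q(x)-\bar Q(x))(Q(y)-\bar Q(y))]=o(1).$$

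It follows that

$$\mathbb E\Big[\Big(\sum_xw_x(Q(x)-\bar Q(x))\Big)^2\Big]\le\sum_xw_x^2+o(c^2)=o(c^2),$$

and (3.2) concludes. ∎

*Remark.* The condition $c\log^2n=O(1)$ alone does not imply Theorem 2.1. Take all out-degrees equal to $2$, take $d_1^-=\lfloor m/\log n\rfloor$, and let the other in-degrees be at most $2$. Then $c\sim\log^{-2}n$.

Run $\lfloor n^{1/4}\rfloor$ walks from distinct vertices other than $1$ for a time $t=(\log^2n)/20$, stopping each at vertex $1$. W.h.p. each makes at most $2t$ steps, all steps are draws, and the paths are disjoint outside vertex $1$. Given the earlier walks, the draws of each walk avoid vertex $1$ with probability at least $n^{-1/5-o(1)}$. So w.h.p. two of the walks avoid it, and $\lambda\tau_{\rm coal}\ge1/21$. In contrast, $P(B_t=1)>0$ for every $t>0$.

## 4 Pareto degrees

We now consider the ensemble of [2]. Let $D\ge2$ be an integer random variable with $P(D>k)\sim\kappa k^{-\alpha}$, where $\kappa,\alpha>0$. The in-degrees are independent copies of $D$, and the out-degrees are a uniform permutation of the in-degrees. The law $\mathbb P$ now includes the degrees.

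Consider a Galton–Watson tree with offspring law $D$, and write $D_v$ for the number of children of $v$. Define

$$Q^*=\sum_{k\ge0}a_k\sum_{|v|=k}\ \prod_{v'\prec v}D_{v'}^{-2},$$

where the product runs over the strict ancestors of $v$. Let $Q_i^*$ be independent copies of $Q^*$, and let $\bar Q_i^*$ be the conditional mean of $Q_i^*$ given the degree of its root. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of an independent rate-one Poisson process. For $\alpha<2$, set

$$Z=\sum_i\Gamma_i^{-2/\alpha}Q_i^*,\qquad \bar Z=\sum_i\Gamma_i^{-2/\alpha}\bar Q_i^*.$$

The variable $Z$ is positive and stable with index $\alpha/2$.

**Theorem 4.1.** *The conclusions of Theorem 2.1 hold in probability for every $\alpha\ge1$. Furthermore:*

*i) If $\alpha\ge2$, then $R_n\to1$ in probability.*

*ii) If $1\le\alpha<2$, then, in distribution,*

$$\frac{(\kappa n)^{2/\alpha}}{m^2}\,\mathbf E[\tau_{\rm cons}]\to\frac{\mathrm{Ent}(u)}Z,\qquad R_n\to\frac{\bar Z}Z.$$

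*The second limit is not constant, and its mean is larger than $1$. There is no function $F_n$ of the degree sequences such that $\mathbf E[\tau_{\rm cons}]/F_n\to1$ in probability.*

*iii) If $\alpha<1$, then $n\vartheta_n$ is tight, whereas $\mathbf E[\tau_{\rm cons}]\ge(1-o(1))\log n$. In particular, $R_n\to\infty$ in probability.*

*Proof.* We use the following classical facts about sums of independent variables.

- In probability, $m\sim nED$ if $\alpha>1$, and $m\sim\kappa n\log n$ if $\alpha=1$.
- If $\alpha\ge2$, then $\sum_x(d_x^-)^2=O_{\mathbb P}(n\log n)$, and the largest term is negligible compared with the sum.
- If $\alpha<2$, the ranked in-degrees divided by $(\kappa n)^{1/\alpha}$ converge in law to $(\Gamma_i^{-1/\alpha})_i$ in the space of square-summable sequences. If $\alpha<1$, they also converge in the space of summable sequences [10].

For $\alpha>1$, these facts give $c\log^2n\to0$ in probability. For $\alpha=1$, the sequence $c\log^2n$ is tight, and w.h.p. $H$ contains every vertex of in-degree at least $n/\log n$. The sum of the in-degrees in $[n/\log n,n]$ has mean asymptotic to $\kappa n\log\log n$ and variance $O(n^2)$. Hence

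$$p(H)\ge(1-o_{\mathbb P}(1))\frac{\log\log n}{\log n},$$

and $p(H)/(c\log n)\to\infty$ in probability. We can therefore apply Theorem 2.1 conditionally on the degrees for all $\alpha\ge1$. Corollary 3.1 gives i).

For ii), let $x_1,x_2,\dots$ be the vertices ranked by in-degree. The permutation is uniform, so their out-degrees converge to independent copies of $D$, independent of $(\Gamma_i)$. Given the in-degrees, the variable $\sum_xp_x\mathbf 1\{d_x^+=j\}$ has variance $O(c)$, and its mean is the empirical frequency of $j$. Thus the out-degree of a vertex sampled from $p$ has limiting law $D$, and $\rho\to E[1/D]$. By Skorohod's representation theorem, it suffices to consider degree sequences along which all these limits and (2.3) hold.

Explore the out-neighbourhoods of $x_1,\dots,x_k$ to a fixed depth. Their sizes are tight and $\max_xp_x\to0$, so collisions have vanishing probability. The neighbourhoods converge to independent Galton–Watson trees with the given root degrees. The series (2.2) converges uniformly. Hence $(Q(x_i),\bar Q(x_i))_{i\le k}$ converges in law to $(Q_i^*,\bar Q_i^*)_{i\le k}$.

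The remaining vertices are negligible as $k\to\infty$, because $Q,\bar Q\le\sqrt2$. Also $m=o(n^{2/\alpha})$. We obtain

$$\frac{m^2}{(\kappa n)^{2/\alpha}}\Big(\sum_xw_xQ(x),\ \sum_xw_x\bar Q(x)\Big)\to(Z,\bar Z).$$

Both limits in ii) follow from Theorem 2.1 and (3.2).

Given that the root has $d$ children, with degrees $D_1,\dots,D_d$, the conditional mean of $Q^*$ is

$$1+\frac1{2d}+\frac1{d^2}\Big(\sum_{i\le d}\frac1{D_i}\Big)\sum_{k\ge2}a_k\,E[1/D]^{k-2}.$$

This is not constant for any fixed $d$. So, given $(\Gamma_i)$ and the root degrees, $Z$ is nondegenerate with mean $\bar Z$. Thus $\bar Z/Z$ is not constant, and the strict Jensen inequality gives $E[\bar Z/Z]>1$. The convergence above holds conditionally on the degrees, with a nondegenerate limit. This excludes any function $F_n$ as in the statement.

For iii), the third fact shows that $1/c$ is tight, and $n\vartheta_n\le2/c$. On any graph, the number of vertices that have not updated by time $(1-\varepsilon)\log n$ is binomial with mean $n^\varepsilon$. With probability tending to one, both opinions occur among them. Hence $\mathbf E[\tau_{\rm cons}]\ge(1-\varepsilon-o(1))\log n$ for every $\varepsilon\in(0,1)$. ∎

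## References

[1] D. Aldous. *Probability Approximations via the Poisson Clumping Heuristic.* Springer, 1989.

[2] L. Avena, F. Capannoli, D. Garlaschelli and R. S. Hazra. Voter model on heterogeneous directed networks. arXiv:2506.12169, 2025.

[3] L. Avena, F. Capannoli, R. S. Hazra and M. Quattropani. Meeting, coalescence and consensus time on random directed graphs. *Ann. Appl. Probab.* 34, 2024.

[4] C. Bordenave, P. Caputo and J. Salez. Random walk on sparse random digraphs. *Probab. Theory Related Fields* 170, 2018.

[5] X. S. Cai, P. Caputo, G. Perarnau and M. Quattropani. Rankings in directed configuration models with heavy tailed in-degrees. *Ann. Appl. Probab.* 33, 2023.

[6] C. Cooper, A. Frieze and T. Radzik. Multiple random walks in random regular graphs. *SIAM J. Discrete Math.* 23, 2009.

[7] J. T. Cox. Coalescing random walks and voter model consensus times on the torus in $\mathbb Z^d$. *Ann. Probab.* 17, 1989.

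[8] J. Fernley and C. Hirsch. The voter model on the hyperbolic graph. arXiv:2609.01143, 2026.

[9] J. F. C. Kingman. The coalescent. *Stochastic Process. Appl.* 13, 1982.

[10] R. LePage, M. Woodroofe and J. Zinn. Convergence to a stable distribution via order statistics. *Ann. Probab.* 9, 1981.

[11] T. M. Liggett. *Interacting Particle Systems.* Springer, 1985.

[12] R. I. Oliveira. Mean field conditions for coalescing random walks. *Ann. Probab.* 41, 2013.

[13] V. Sood, T. Antal and S. Redner. Voter models on heterogeneous networks. *Phys. Rev. E* 77, 041121, 2008.
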